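\documentclass[10pt]{iopart}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\w}{\omega}
\newcommand{\ud}{\,{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Complete classification of six-site and three-site breathers in honeycomb and hexagonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the multisite breathers carried by the six-site and three-site contours of weakly coupled honeycomb and hexagonal Klein-Gordon lattices, together with their stability. For every convex on-site potential, at any anharmonic and non-resonant amplitude, a six-site contour carries exactly 60 breathers of the given frequency. Among them are 24 vortices with unequal phase differences. Exactly three of the 60 are linearly stable, and we give the number of unstable multipliers of all the others. The same holds for even single-well potentials, and for asymmetric soft quartic potentials at frequencies above $\sqrt{5/8}$ times the phonon frequency. For all these potentials, and on contours of any length, a stable configuration must have equal phase differences. A three-site contour carries exactly six breathers for every single-well potential. For this wider class, the stability of a uniform vortex is independent of the shape of the well precisely when its phase difference lies between $2\pi/3$ and $\pi$. The hypotheses of the six-site result cannot simply be dropped: the Morse lattice has 60, 90 or 130 six-site breathers, depending on the frequency, and some single-well polynomial potentials support stable vortices with unequal phase differences. We also obtain the first correction to the characteristic exponents of uniform vortices.
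\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers, the time-periodic and spatially localized motions of nonlinear lattices, appear in models of molecular chains, micromechanical arrays, optical waveguides and many other systems \cite{flach}. In two dimensions several excited sites can form a closed contour, around which energy may circulate. The elementary contours of the honeycomb and hexagonal lattices have six or three sites. They are of interest for photonic lattices \cite{law} and for dusty plasma crystals, where the on-site potential is markedly asymmetric and the coupling is negative \cite{koukkour}.

The general theory near the anti-continuum (AC) limit is well developed \cite{macaub,aubry,ams,archilla,equiv,pelsak}. It reduces existence to finding the critical points of an effective Hamiltonian, and stability to the signature of its Hessian. However, this function involves all the harmonics of the single oscillator, and these are rarely known. For open nearest-neighbour chains the critical points have only the phase differences $0$ and $\pi$ \cite{kouk1d}, and certain degenerate configurations with longer-range coupling are treated in \cite{zigzag}.

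For closed contours, Koukouloyannis and MacKay \cite{koukmac} studied three types of three-site breathers. Koukouloyannis, Kevrekidis, Law, Kourakis and Frantzeskakis \cite{source} analysed four types of six-site breathers: in-phase, out-of-phase, and the vortices of charge one and two. The stability of a vortex with phase difference $\phi$ is decided by the sign of a Fourier series $f(\phi)$. In \cite{koukkour,source} this sign is stated for typical potentials, and the list of solutions is not shown to be complete. Subsequently $f$ was computed for the Morse and hard $\phi^4$ potentials \cite{equiv,phono}, its sign in the latter case being found numerically.

More is known when only one harmonic is present. The equations are then those of the discrete nonlinear Schr\"odinger (DNLS) lattice \cite{law,pkf} and of a ring of Kuramoto oscillators \cite{delabays,chen}, and they can be solved explicitly. From that setting we borrow the idea of parametrizing the solutions by the flux around the loop.

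The aim of this work is to obtain the complete list of solutions, with their stability, without knowing the harmonics and without assuming that they are small. The key is an inequality for the energy flux through a bond, regarded as a function of the phase difference. For a convex potential this function has a single hump, and its slopes at two points of equal height differ in size by a factor less than two. The constant two is optimal, and it is just what a six-site contour requires. We deduce that there are exactly 60 six-site breathers, and that the ones singled out in \cite{source} are the only stable ones. Two further classes of potentials obey the same inequality, and one of them contains the example of \cite{source}. A different, geometric argument settles the three-site contour for all single-well potentials.

The paper is arranged as follows. Section 2 contains the general setting, the six-site classification and the results for contours of any length. Section 3 treats the hexagonal lattice. In section 4 we turn to particular potentials and examine the sharpness of the results. Section 5 gives our conclusions.

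\section{Existence and stability of multisite breathers in a honeycomb Klein-Gordon lattice}

The Hamiltonian is
\beq
H=H_0+\ep H_1=\sum_i\left[\frac{p_i^2}{2}+V(x_i)\right]+\frac{\ep}{2}\sum_{\{i,j\}}(x_i-x_j)^2,
\eeq
where each bond is counted once and $\ep$ has either sign. The potential is smooth, with $V(0)=V'(0)=0$ and $V''(0)=\w_p^2>0$. An {\it $N$-site contour} is a closed path of $N\ge3$ distinct sites in which only consecutive sites are neighbours. Nothing in this section depends on which of the two lattices contains the contour.

In the AC limit the sites outside the contour are at rest. Those on it follow one periodic orbit, of action $J$ and period $T=2\pi/\w$:
\beq
x_i=u(w_i),\qquad w_i=\w t+\theta_i,\qquad u(w)=\sum_{n\ge0}A_n(J)\cos nw .
\label{ac}
\eeq
We place $w=0$ at the left turning point, so that $v=u'$ is odd and is positive on $(0,\pi)$. The orbit is called {\it single-well} if $xV'(x)>0$ for all $x\ne0$ in the range of $u$. Throughout we assume anharmonicity and non-resonance,
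\beq
\w_J\equiv\frac{\pa\w}{\pa J}\neq0,\qquad \frac{2\w_p}{\w}\notin\mathbb{Z},
\label{nonres}
\eeq
and we write $P=\ep\w_J$. Thus $P<0$ for a soft potential with positive coupling. ``Small $\ep$'' means $0<|\ep|<\ep_0$, where $\ep_0$ depends on the potential, the orbit and the contour.

Let $\la\cdot\ra$ denote the mean over a period, and put $W(\phi)=-\la u(w)u(w+\phi)\ra$. Its first two derivatives are
\begin{eqnarray}
g(\phi)=\frac12\sum_{n\ge1}nA_n^2\sin n\phi,\\
f(\phi)=\frac12\sum_{n\ge1}n^2A_n^2\cos n\phi=\la v(w)v(w+\phi)\ra .
\label{fdef}
\end{eqnarray}
The function $g$ is proportional to the mean energy flux through a bond. Up to a constant, $\la H_1\ra$ equals $\Phi(\theta)=\sum_{i=1}^NW(\phi_i)$, where $\phi_i=\theta_{i+1}-\theta_i$ and indices are taken modulo $N$. The critical points of $\Phi$, which we call {\it configurations}, are the solutions of
\beq
g(\phi_1)=\dots=g(\phi_N)=c,\qquad \sum_{i=1}^N\phi_i=2\pi S,\quad S\in\mathbb{Z},
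\label{pers}
\eeq
with $\phi_i\in(-\pi,\pi]$. If $c\ne0$ we speak of a vortex of charge $S$. A configuration is {\it uniform} if all $\phi_i$ are equal. The Hessian $K$ of $\Phi$ is given by
\beq
\xi^TK\xi=\sum_{i=1}^N f(\phi_i)(\xi_{i+1}-\xi_i)^2 .
\label{hess}
\eeq
We denote by $n_+$ and $n_-$ the numbers of its positive and negative eigenvalues. The configuration is {\it nondegenerate} if $n_++n_-=N-1$.

\subsection{Persistence and Floquet multipliers}\label{sec:red}

The passage from configurations to breathers is known \cite{ams,archilla,equiv,koukmac}. We derive it in the form that we need, which includes uniqueness and a remainder estimate.

The motions (\ref{ac}) form an $N$-torus $\{x^\theta\}$ in $H^1(\mathbb{R}/T\mathbb{Z};\ell^2)$. By a {\it breather on the contour} we mean a $T$-periodic solution in a fixed, sufficiently small neighbourhood of this torus. Time translates are identified.

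At $\ep=0$ the torus is a critical manifold of the action functional. The second variation is invertible on the resting sites, uniformly in the site, by (\ref{nonres}). On an excited site it is a Hill operator, whose null solutions are spanned by the derivatives of (\ref{ac}) with respect to $\theta_i$ and $J$. The latter is not periodic, as $\w_J\ne0$. So the second variation is invertible in the directions normal to the torus, and the implicit function theorem solves the normal equations by a unique smooth correction $y(\theta,\ep)=O(\ep)$. The action of $x^\theta+y$ is
\[
{\rm const}-\ep T\,[\Phi(\theta)+O(\ep)],
\]
with a remainder that is $O(\ep)$ in $C^2$ and invariant under a common shift of the $\theta_i$. The breathers correspond exactly to the critical points of this function. Hence their phases accumulate only at configurations as $\ep\to0$, and near each nondegenerate configuration there is exactly one breather, at distance $O(\ep)$.

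Let $M$ be the monodromy operator of a breather on $\ell^2\times\ell^2$. The breather is {\it unstable} if $M$ has spectrum outside the unit circle. It is {\it linearly stable} if $M$ is the direct sum of a two-dimensional block with double multiplier $1$ (the phase and growth modes) and an operator with bounded powers. If $\Omega$ is the symplectic form, $M$ preserves the Hermitian Krein form $\ii\Omega(Y,\bar Y)$. Therefore $M$ is similar to a unitary operator on any spectral subspace where this form is uniformly definite.

At $\ep=0$ the spectrum consists of the three distinct points $1$ and $e^{\pm\ii\w_pT}$, and the Krein form is uniformly definite on each of the last two eigenspaces. The spectral projections change by $O(\ep)$. So only the $2N$-dimensional spectral subspace associated with $1$ can cause instability.

Let $\xi$ and $\mu\eta$, with $\mu=|\ep|^{1/2}$, be the variations of the angles and actions of the excited sites. On this subspace, and for $0\le t\le T$, the variations of the other sites are linear functions of $(\xi,\mu\eta)$ of norm $O(\ep)$. They enter the equations for $\xi$ and $\mu\eta$ with a further factor $\ep$. The linearized equation for $Y=(\xi,\eta)$ is therefore
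\[
\dot Y=[\mu B_1(t)+\mu^2B_2(t)+O(\mu^3)]Y,
\]
uniformly in $\theta$, where
\[
B_1=\left(\begin{array}{cc}0&\w_JI\\-{\rm sgn}(\ep)Q&0\end{array}\right),\qquad
B_2={\rm sgn}(\ep)\left(\begin{array}{cc}C&0\\0&-C^T\end{array}\right).
\]
Here $Q_{ij}=\pa^2H_1/\pa w_i\pa w_j$ and $C_{ij}=\pa^2H_1/\pa J_i\pa w_j$ are evaluated along $x^\theta$, so that $\la Q\ra=K$.

Put $Y=(I+\mu\Gamma(t))Z$, where $\dot\Gamma=B_1-\la B_1\ra$ and $\la\Gamma\ra=0$. Only the lower left block of $\Gamma$ is nonzero, so $\dot\Gamma\Gamma=0$. In the equation for $Z$ the coefficient of $\mu$ is then $\la B_1\ra$. That of $\mu^2$ is $B_2+[\la B_1\ra,\Gamma]$, whose mean is $\la B_2\ra$. Thus $M$ acts on $Z$ as
\beq
\exp\left\{\mu T\left[\la B_1\ra+\mu\la B_2\ra+O(\mu^2)\right]\right\}.
\label{mono}
\eeq

The eigenvalues of $\mu\la B_1\ra$ are $\pm\sqrt{-P\kappa}$, where $\kappa$ runs over the eigenvalues of $K$. Each $\kappa$ with $P\kappa<0$ gives a multiplier outside the unit circle and one inside. If $P\kappa>0$, the corresponding eigenvalues of $\la B_1\ra$ have the form $\ii\nu$ with real $\nu\neq0$. They are semisimple, with eigenvectors $(\xi,\ii\nu\xi/\w_J)$. On these the Krein form, divided by $\mu$, tends to a nonzero multiple of $|\xi|^2$, so the nearby multipliers are unimodular and semisimple. Finally, in the nondegenerate case exactly two multipliers lie within $o(\mu)$ of $1$. One equals $1$ by time-translation invariance, and so does the other by the symmetry $\lambda\mapsto1/\lambda$. This gives the following criterion.

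\begin{proposition}\label{prop}
For small $\ep$, a nondegenerate configuration continues to a unique breather. The number of its multipliers outside the unit circle is $n_-$ if $P>0$ and $n_+$ if $P<0$. If this number is zero, the breather is linearly stable. If all configurations are nondegenerate, there are no other breathers on the contour. Breathers close to any configuration with $n_+,n_-\ge1$, degenerate or not, are unstable.
\end{proposition}

We shall compute $n_-$ as follows. Suppose that all $f(\phi_i)$ are nonzero and that $m$ of them are negative. The form (\ref{hess}) is the restriction of $\sum f(\phi_i)\zeta_i^2$ to the hyperplane $\sum\zeta_i=0$. The vector with entries $1/f(\phi_i)$ is orthogonal to the hyperplane with respect to this form, and the value of the form on it is $D=\sum_i1/f(\phi_i)$. So the configuration is nondegenerate when $D\ne0$, and
\beq
n_-=m\quad{\rm if}\ D>0,\qquad n_-=m-1\quad{\rm if}\ D<0 .
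\label{index}
\eeq

\subsection{The shape of the flux function}

For a bounded, odd, $2\pi$-periodic function $p=\sum b_n\sin nw$, define
\[
G_p(\phi)=\int_0^\phi\la p(w)p(w+s)\ra\ud s=\frac12\sum_{n\ge1}\frac{b_n^2}{n}\sin n\phi .
\]
By oddness, $2\pi G_p(\phi)=\int_0^\pi p(a)\int_{a-\phi}^{a+\phi}p(b)\ud b\ud a$. A primitive of $p$ is even about both $0$ and $\pi$, so the inner limits may be reflected into $[0,\pi]$. For $0<\phi<\pi$ we obtain
\beq
G_p(\phi)=\frac1{2\pi}\int\!\!\!\int_{R_\phi}p(a)p(b)\ud a\ud b,
\label{kernel}
\eeq
where
\[
R_\phi=\{(a,b)\in(0,\pi)^2:\ |a-b|<\phi<\min(a+b,2\pi-a-b)\}.
\]
This set is a tilted rectangle of area $2\phi(\pi-\phi)$. Its section at fixed $a$ is the interval
\beq
R_\phi(a)=\big(\,|a-\phi|,\ \min(a+\phi,2\pi-a-\phi)\,\big).
\label{section}
\eeq
In particular $G_p\ge0$ on $(0,\pi)$ whenever $p$ has one sign there, and $G_p>0$ if that sign is strict.

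Since $g=G_v$, we recover the positivity of the flux stated in \cite{kouk1d}. Using also (\ref{fdef}) and $v(w+\pi)=-v(\pi-w)$, we have for every orbit
\beq
g>0\ \ {\rm on}\ (0,\pi),\qquad -f(0)\le f(\pi)<0 .
\label{basic}
\eeq

We call the orbit {\it balanced} if the following two conditions hold. First, there is a $\phi_*\in(0,\pi)$ such that $f>0$ on $[0,\phi_*)$ and $f<0$ on $(\phi_*,\pi]$. Second,
\beq
\frac12<\frac{f(\alpha)}{|f(\beta)|}<2\qquad{\rm whenever}\quad 0\le\alpha<\beta\le\pi,\ \ g(\alpha)=g(\beta).
\label{bal}
\eeq
By (\ref{basic}), the first condition holds as soon as $h\equiv-f'$ is positive on $(0,\pi)$. We now verify both conditions in three cases. We shall use the differentiated equation of motion,
\beq
\w^2v''=-V''(u)\,v .
\label{var}
\eeq

\subsubsection{Convex potentials.}
Suppose that $V''\ge0$ on the range of $u$. Then $v''\le0$ on $(0,\pi)$ by (\ref{var}). Comparison of Fourier series gives $h''=-G_{v''}$, so $h''\le0$ on $(0,\pi)$ by (\ref{kernel}). Thus $h$ is concave there. It vanishes at $0$ and $\pi$ and is not identically zero, hence it is positive on $(0,\pi)$.

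Let $g(\alpha)=g(\beta)$ and $\ell=\beta-\alpha>0$. From $\int_\alpha^\beta f=0$ we get
\[
\ell f(\alpha)=\int_\alpha^\beta(\beta-s)h(s)\ud s,\qquad
\ell |f(\beta)|=\int_\alpha^\beta(s-\alpha)h(s)\ud s .
\]
So (\ref{bal}) becomes the classical fact that the centroid of a concave density lies in the middle third of its interval. Explicitly, two integrations by parts give
\begin{eqnarray*}
\ell\,[2|f(\beta)|-f(\alpha)]=\frac{\ell^2}{2}h(\beta)-\frac12\int_\alpha^\beta(s-\alpha)^2(\beta-s)h''(s)\ud s,\\
\ell\,[2f(\alpha)-|f(\beta)|]=\frac{\ell^2}{2}h(\alpha)-\frac12\int_\alpha^\beta(s-\alpha)(\beta-s)^2h''(s)\ud s .
\end{eqnarray*}
Each term on the right contributes non-negatively. If $0<\alpha<\beta<\pi$, the boundary terms are positive. Otherwise $(\alpha,\beta)=(0,\pi)$, and the integrals are nonzero because $h''\not\equiv0$. The orbit is therefore balanced.

We can also locate $\phi_*$. Both $\int_0^{\phi_*}sh\ud s$ and $\int_{\phi_*}^\pi(\pi-s)h\ud s$ equal $g(\phi_*)$, and $h(s)/(\pi-s)$ is non-decreasing by concavity. Hence $\int_0^{\phi_*}s(\pi-s)\ud s\ge\int_{\phi_*}^\pi(\pi-s)^2\ud s$. With $z=\phi_*/\pi$ this reads $z^2-2z+2/3\le0$. The same argument applies to $h(\pi-s)$, so
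\beq
\pi\left(1-\frac1{\sqrt3}\right)\le\phi_*\le\frac{\pi}{\sqrt3}.
\label{window}
\eeq

\subsubsection{Even single-well potentials.}
If $V$ is even and the orbit is single-well, then $u(w+\pi)=-u(w)$. The function $p(w)=u''(w+\pi/2)$ is odd, and it is negative on $(0,\pi)$ because $\w^2u''=-V'(u)$. Hence $h=G_p>0$. Only odd harmonics occur, so $g(\pi-\phi)=g(\phi)$. Thus $\beta=\pi-\alpha$ in (\ref{bal}), and the ratio there equals one.

\subsubsection{Potentials of moderate mean curvature.}
Suppose now that
\beq
\la V''(u)v^2\ra\le\frac85\,\w^2\la v^2\ra .
\label{mean}
\eeq
Since $v>0$ on $(0,\pi)$, we have $A_1\ne0$. Put $c_n=n^2A_n^2/A_1^2$ and $\rho=\sum_{n\ge2}n^2c_n$. By (\ref{var}), the left side of (\ref{mean}) is $\w^2\la v'^2\ra$. Hence $1+\rho\le\frac85\sum_{n\ge1} c_n\le\frac85(1+\rho/4)$, which gives $\rho\le1$.

In this paragraph we drop the positive factor $A_1^2/2$, so that $f=\sum c_n\cos n\phi$. On $(0,\pi)$ we have $|\sin n\phi|<n\sin\phi$ for $n\ge2$, and so $h=\sum nc_n\sin n\phi>0$.

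Let $g(\alpha)=g(\beta)$, and put $s=(\alpha+\beta)/2$, $d=(\beta-\alpha)/2>0$ and
\[
U_n(d)=\frac{\sin nd}{\sin d}=\sum_{k=0}^{n-1}\cos[(n-1-2k)d].
\]
The last expression shows that $|U_n|\le n$ and $|U_n'|\le n^2/2$. The equality $g(\alpha)=g(\beta)$ reads
\beq
\sum_{n\ge1}\frac{c_n}{n}\,U_n(d)\cos ns=0 .
\label{constr}
\eeq
It implies $|\cos s|\le\sum_{n\ge2}c_n\le1/4$, so $\sin s\ge\sqrt{15}/4$. From $n\cos nd=U_n'\sin d+U_n\cos d$ and (\ref{constr}) we find
\begin{eqnarray*}
f(\alpha)+f(\beta)=2\sin d\sum_{n\ge2}\frac{c_n}{n}\,U_n'(d)\cos ns,\\
f(\alpha)-f(\beta)=2\sin d\,\Big[\sin s+\sum_{n\ge2}c_nU_n(d)\sin ns\Big].
\end{eqnarray*}
Now $|\sin ns|+\frac32|\cos ns|\le\sqrt{13}/2$ and $\sum_{n\ge2}nc_n\le1/2$. Therefore
\[
f(\alpha)-f(\beta)-3|f(\alpha)+f(\beta)|\ge\frac{\sqrt{15}-\sqrt{13}}{2}\,\sin d>0 .
\]
Since $f(\alpha)>0>f(\beta)$, this is equivalent to (\ref{bal}). We collect the three cases.

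\begin{theorem}\label{th:bal}
The orbit is balanced in each of the following cases: (a) $V$ is convex on its range; (b) $V$ is even and the orbit is single-well; (c) inequality (\ref{mean}) holds. In case (a), $\phi_*$ satisfies (\ref{window}).
\end{theorem}

\subsection{The sixty six-site configurations}\label{sec:sixty}

Let the orbit be balanced, and put $c_*=g(\phi_*)$. For $0\le c<c_*$ the equation $g=c$ has exactly two roots $\alpha(c)<\phi_*<\beta(c)$ in $(-\pi,\pi]$. They start at $\alpha(0)=0$ and $\beta(0)=\pi$, and they merge at $c=c_*$. A configuration with $0\le c<c_*$ therefore has $m$ bonds with phase difference $\beta$ and $N-m$ bonds with phase difference $\alpha$, in any order. Equations (\ref{pers}) reduce to
\beq
L_m(c)\equiv(N-m)\alpha(c)+m\beta(c)=2\pi S .
\label{Lm}
\eeq
Moreover,
\beq
L_m(0)=m\pi,\qquad L_m(c_*)=N\phi_*,\qquad L_m'=\frac{N-m}{f(\alpha)}-\frac{m}{|f(\beta)|}=D .
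\label{Lprime}
\eeq
The configurations with $c<0$ are obtained by changing the sign of all the $\phi_i$, which leaves $K$ unchanged.

Now take $N=6$. By (\ref{bal}), on $[0,c_*)$ we have
\beq
L_m'>0\quad{\rm for}\ m=0,1,2,\qquad L_m'<0\quad{\rm for}\ m=4,5,6 .
\label{monot}
\eeq
Since $L_2(0)=2\pi$ and $L_4(0)=4\pi$, it follows that
\beq
2\pi<L_2(c)\le L_3(c)\le L_4(c)<4\pi\qquad{\rm for}\ 0<c\le c_* .
\label{trap}
\eeq
This excludes all vortices with $m=2,3,4$. At $c=c_*$ it gives $2\pi<6\phi_*<4\pi$, so no configuration has $c=c_*$.

\subsubsection{The time-reversible breathers.}
For $c=0$, equation (\ref{Lm}) holds exactly when $m$ is even. The values $m=0,2,4,6$ give $1,15,15,1$ configurations. By (\ref{index}) and (\ref{monot}) they are nondegenerate, with $n_-=0,2,3,5$ respectively.

\subsubsection{The vortex breathers of charge one.}
The functions $L_0$ and $L_1$ increase from $0$ and $\pi$ to $6\phi_*\in(2\pi,4\pi)$. Each gives exactly one root of (\ref{Lm}) with $c>0$, and it has $S=1$. For $m=0$ this is the uniform vortex $\phi_i=\pi/3$, with $n_-=0$. For $m=1$ there are six non-uniform vortices, one for each position of the exceptional bond, with $n_-=1$.

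\subsubsection{The vortex breathers of charge two.}
The functions $L_5$ and $L_6$ decrease from $5\pi$ and $6\pi$ to $6\phi_*$. Each gives exactly one root with $c>0$, and it has $S=2$. For $m=6$ this is the uniform vortex $\phi_i=2\pi/3$, with $n_-=5$. For $m=5$ there are six non-uniform vortices, with $n_-=4$.

All configurations have now been found, and all are nondegenerate. Proposition \ref{prop} yields our main result.

\begin{theorem}\label{th:sixty}
Let the orbit satisfy (\ref{nonres}) and be balanced, as it is in each case of theorem \ref{th:bal}. For small $\ep$, a six-site contour carries exactly 60 breathers. They are listed, with their numbers of unstable multipliers, in table \ref{tab}. Exactly three are linearly stable. For $P>0$ these are the in-phase breather and the uniform vortices of charge $\pm1$. For $P<0$ they are the out-of-phase breather and the uniform vortices of charge $\pm2$.
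\end{theorem}

\begin{table}[ht]
\caption{The six-site breathers of a balanced orbit. The last two columns give the number of Floquet multipliers outside the unit circle.}\label{tab}
\centering
\begin{tabular}{lcccc}
\hline
Configuration & $m$ & Number & $P>0$ & $P<0$\\
\hline
In-phase & 0 & 1 & 0 & 5\\
Uniform vortex, $S=\pm1$ & 0 & 2 & 0 & 5\\
Non-uniform vortex, $S=\pm1$ & 1 & 12 & 1 & 4\\
Time-reversible, two bonds out of phase & 2 & 15 & 2 & 3\\
Time-reversible, four bonds out of phase & 4 & 15 & 3 & 2\\
Non-uniform vortex, $S=\pm2$ & 5 & 12 & 4 & 1\\
Uniform vortex, $S=\pm2$ & 6 & 2 & 5 & 0\\
Out-of-phase & 6 & 1 & 5 & 0\\
\hline
\end{tabular}
\end{table}

\subsection{Contours of arbitrary length}\label{sec:anyN}

For other values of $N$ some configurations may be degenerate, but the stable ones can still be identified. Consider a non-uniform configuration of a balanced orbit. We may assume that $0\le c<c_*$, and then $1\le m\le N-1$. We test the form $\sum f(\phi_i)\zeta_i^2$ on vectors of zero sum.

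If $m\ge2$, the form is negative on a vector with entries $1$ and $-1$ on two of the $\beta$ bonds and zeros elsewhere. If $m=1$, take the entry $N-1$ on the $\beta$ bond and $-1$ on all the others. The value of the form is
\[
(N-1)\,[f(\alpha)-(N-1)|f(\beta)|],
\]
which is negative by (\ref{bal}), as $N\ge3$. Thus $n_-\ge1$. Exchanging the roles of $\alpha$ and $\beta$ gives $n_+\ge1$. For a uniform configuration, on the other hand, $K$ is $f(\phi)$ times the Laplacian matrix of the cycle. Proposition \ref{prop} now gives the following.

\begin{theorem}\label{th:anyN}
Let the orbit be balanced and satisfy (\ref{nonres}), and let $N\ge3$. For small $\ep$ of either sign, every breather close to a non-uniform configuration is unstable. If $N\phi_*\notin2\pi\mathbb{Z}$, the linearly stable breathers are exactly the continuations of the uniform configurations $\phi=2\pi S/N$ with $|\phi|<\phi_*$ when $P>0$, and with $\phi_*<|\phi|\le\pi$ when $P<0$.
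\end{theorem}

For instance, (\ref{window}) shows that for every convex potential the uniform charge-one vortex on $N\ge5$ sites is linearly stable when $P>0$.

\subsection{The splitting of the double exponents}

Formula (\ref{mono}) also gives the characteristic exponents $\sigma$, defined by $\lambda=e^{\sigma T}$, beyond leading order. Consider a uniform configuration with $f(\phi)\ne0$; the orbit need not be balanced. The $O(\ep)$ shift of the phases affects only the remainder in (\ref{mono}).

For unequal actions, the phase-dependent contribution of a bond to $\la H_1\ra$ is $-\frac12\sum_{n\ge1} A_n(J_i)A_n(J_{i+1})\cos n\phi_i$. Hence $(\la C\ra\xi)_j=\frac12\pa_Jg(\phi)\,(\xi_{j+1}-\xi_{j-1})$. On the mode $\xi_j=e^{2\pi\ii lj/N}$, both $\la C\ra$ and $-\la C\ra^T$ act as $\ii\,\pa_Jg\sin(2\pi l/N)$, while $K$ acts as $4f\sin^2(\pi l/N)$. For $l\ne0$ the resulting $2\times2$ block of $\la B_1\ra+\mu\la B_2\ra$ is diagonal in a basis independent of $\mu$, and its eigenvalues stay away from those of the block $l=0$. The remainder in (\ref{mono}) therefore moves them by $O(\mu^2)$. For $l=1,\dots,N-1$ we obtain
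\beq
\sigma_{l}^{\pm}=\pm2\sin\frac{\pi l}{N}\sqrt{-Pf(\phi)}+\ii\ep\,\frac{\pa g}{\pa J}(\phi)\sin\frac{2\pi l}{N}+O(|\ep|^{3/2}).
\label{split}
\eeq

For $N=3$ and $N=6$ the first term is that of \cite{koukmac,source}. The second is the Klein-Gordon counterpart of a correction known for the DNLS lattice \cite{pkf}. It vanishes for $\phi=0,\pi$. When $\pa_Jg\neq0$, it separates the double exponents of a stable vortex along the imaginary axis, and it turns those of an unstable vortex into complex quartets. Both effects were observed numerically in \cite{source}.

\section{Existence and stability of 3-site and 6-site breathers in a hexagonal Klein-Gordon lattice}

The six neighbours of a site of the hexagonal lattice form a contour, so theorem \ref{th:sixty} applies to them. For the three-site contour we assume only that the orbit is single-well. Then $v$ first increases and then decreases on $(0,\pi)$, so the sets $I_s=\{w\in(0,\pi):v(w)>s\}$ are nested intervals.

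\subsection{A comparison of fluxes}

We shall show that
\begin{eqnarray}
g(\phi)>g(\psi)\qquad{\rm if}\quad 2\pi-2\psi\le\phi<\psi<\pi,\label{comp}\\
f(\phi)<0\qquad\quad\ \ {\rm if}\quad 2\pi/3\le\phi\le\pi .\label{fneg}
\end{eqnarray}
Let $\phi$ and $\psi$ be as in (\ref{comp}), and put $\delta=\pi-\psi$, so that $\phi\ge2\delta$. We first check that
\beq
|I\cap R_\phi(a)|\ge|I\cap R_\psi(a)|
\label{len}
\eeq
for every interval $I\subset(0,\pi)$ and every $a\in I$. The reflection $(a,b)\mapsto(\pi-a,\pi-b)$ preserves both rectangles, so we may assume $a\le\pi/2$. By (\ref{section}), $R_\psi(a)$ then has left end $\psi-a$ and length $2\min(a,\delta)$. The left end $|a-\phi|$ of $R_\phi(a)$ is smaller, because $\phi<\psi$ and $\phi+\psi>\pi\ge2a$. Both right ends exceed $a$. Hence, to the left of $a$, the section $R_\phi(a)$ contains $R_\psi(a)$.

To the right of $a$, the set $I$ is an interval starting at $a$, and the part of $R_\phi(a)$ starts no later than that of $R_\psi(a)$. If $a+\phi\ge\pi$, it also ends later, since $2\pi-a-\phi>2\pi-a-\psi$. If $a+\phi<\pi$, its length is $\min(\phi,2a)$, which is at least the whole length $2\min(a,\delta)$ of $R_\psi(a)$. In either case it covers at least as much of any interval starting at $a$. This proves (\ref{len}).

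Now insert $v=\int_0^\infty{\bf 1}_{I_s}\ud s$ in (\ref{kernel}). This gives
\[
2\pi g(\phi)=\int_0^\infty\!\!\int_0^\infty{\rm area}\,[R_\phi\cap(I_s\times I_t)]\ud s\ud t .
\]
The integrand is symmetric in $s$ and $t$, so we may suppose that $I_s\subset I_t$. Integrating (\ref{len}), with $I=I_t$, over $a\in I_s$ shows that the integrand for $\phi$ is at least that for $\psi$. Keeping only the contribution of $s,t<\tau$ to the difference, we get
\beq
g(\phi)-g(\psi)\ge\tau^2\,[G_{p_\tau}(\phi)-G_{p_\tau}(\psi)],
\label{trunc}
\eeq
where $p_\tau$ is the odd periodic function equal to $\min(v/\tau,1)$ on $(0,\pi)$.

As $\tau\to0$, $p_\tau\to1$ in $L^2(0,\pi)$. By the Cauchy-Schwarz inequality and (\ref{kernel}), $G_{p_\tau}(\phi)\to\phi(\pi-\phi)/\pi$ in $C^1[0,\pi]$. Since $\pi-\psi<\phi<\psi$, the right side of (\ref{trunc}) is positive for small $\tau$, which proves (\ref{comp}).

Next fix $\tau$ so small that $G_{p_\tau}'\le-1/4$ on $[2\pi/3,\pi]$. Inequality (\ref{trunc}) applies whenever $2\pi/3\le\phi<\psi<\pi$. Dividing by $\psi-\phi$ and letting $\psi\to\phi$ gives $f(\phi)\le-\tau^2/4$. Together with (\ref{basic}), this proves (\ref{fneg}).

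\subsection{The six three-site configurations}

If $c=0$ in (\ref{pers}), every $\phi_i$ is $0$ or $\pi$. We obtain the in-phase configuration, with $n_+=2$, and the three arrangements of $(0,\pi,\pi)$. For the latter, $D=1/f(0)-2/|f(\pi)|<0$ by (\ref{basic}), so $n_+=n_-=1$.

If $c>0$, the three phase differences lie in $(0,\pi)$ and their sum is $2\pi$. The smallest one, $\phi$, and the largest one, $\psi$, therefore satisfy $\phi\ge2\pi-2\psi$. Since $g(\phi)=g(\psi)$, (\ref{comp}) forces $\phi=\psi=2\pi/3$. By (\ref{fneg}) this vortex has $n_-=2$. The case $c<0$ gives its mirror image. We have proved the following.

\begin{theorem}\label{th:three}
Let the orbit be single-well and satisfy (\ref{nonres}). For small $\ep$, a three-site contour carries exactly six breathers. The in-phase breather is linearly stable for $P>0$, and the two vortices are linearly stable for $P<0$. For the opposite sign of $P$ each of these has two unstable multipliers. The three out-of-phase breathers always have exactly one. Moreover, on a contour of any length, a uniform configuration with $2\pi/3\le|\phi|\le\pi$ continues to a breather that is linearly stable for $P<0$ and unstable for $P>0$.
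\end{theorem}

The last statement covers the six-site vortex of charge two for every single-well potential, whether or not the orbit is balanced.

\section{Results for particular potentials}

Cases (a) and (b) of theorem \ref{th:bal} include the Toda potential, the hard and soft $\phi^4$ potentials and the librations of the sine-Gordon potential, at every amplitude. In particular, case (b) proves that $f$ changes sign only at $\pi/2$ for the hard $\phi^4$ potential, as was seen numerically in \cite{phono}. We now consider potentials that are neither convex nor even.

\subsection{Soft quartic potentials}

Let
\[
V(x)=\frac{\w_p^2}{2}x^2+\frac{k_3}{3}x^3+\frac{k_4}{4}x^4,\qquad k_4\le0,
\]
and consider an orbit of energy $E$ in the well around the origin, with range $[x_-,x_+]$. The quotient $\la V''(u)v^2\ra/\la v^2\ra$ is the mean of $V''=\w_p^2+2k_3x+3k_4x^2$ over this range, with weight $\sqrt{E-V(x)}$.

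Reflecting $x$ if necessary, assume $k_3\le0$. Then $V(x)\le V(-x)$ for $x\ge0$. So $x_+\ge|x_-|$, and the weight at $x$ is at least the weight at $-x$. The mean of $x$ is thus non-negative, and the mean of $V''$ is at most $\w_p^2$. Consequently (\ref{mean}) holds whenever
\beq
\w^2\ge\frac58\,\w_p^2 ,
\label{soft}
\eeq
however strong the cubic term is.

The example of \cite{source} has $\w_p=1$, $k_3=-0.27$ and $k_4=-0.03$. The values $J=1.20306$ and $f(0)=1.423404$ reported there give $\w=J/f(0)\approx0.845$; the number $7.43409$ quoted there is the period. This orbit satisfies (\ref{soft}), so theorems \ref{th:sixty}--\ref{th:three} all apply to it.

\subsection{The Morse potential}

For $V=\frac12(1-e^{-x})^2$ one has $\w_p=1$, $\w=1-J\in(0,1)$ and $A_n^2=4r^n/n^2$, where $r=(1-\w)/(1+\w)$ \cite{equiv}. Summing the series gives
\[
f(\phi)=\frac{2r(\cos\phi-r)}{1-2r\cos\phi+r^2},\qquad
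g(\phi)=2\arctan\frac{r\sin\phi}{1-r\cos\phi}.
\]
Thus $f$ changes sign once, at $\phi_*=\arccos r$. This threshold for uniform states was found in \cite{phono}. Equations (\ref{Lm}) and (\ref{Lprime}) use only this property, and they allow us to find all the other configurations.

The equation $g(\phi)=2\gamma$ reads $\sin\gamma=r\sin(\phi+\gamma)$. Its roots can be parametrized by $\tau\in[0,\pi/2]$:
\[
\gamma=\arcsin(r\sin\tau),\qquad\alpha=\tau-\gamma,\qquad\beta=\pi-\tau-\gamma .
\]
The derivative $\gamma'(\tau)=r\cos\tau/\sqrt{1-r^2\sin^2\tau}$ decreases strictly from $r$ to $0$. It follows that
\[
\frac{f(\alpha)}{|f(\beta)|}=\frac{1+\gamma'}{1-\gamma'}\in\left(1,\frac1\w\right],\qquad
L_m=(N-2m)\tau+m\pi-N\gamma(\tau).
\]
So the orbit is balanced exactly when $\w>1/2$. At every frequency $L_m$ is strictly convex in $\tau$, and for $\tau<\pi/2$ its slope has the sign of $D$.

Take $N=6$ and $\w<1/2$, that is, $r>1/3$. The functions $L_3,\dots,L_6$ have negative slope. The function $L_2$ starts at $2\pi$ with slope $2-6r<0$. The time-reversible configurations with $m=0,2,4,6$ therefore have $n_-=0,1,3,5$.

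If $1/3<\w<1/2$, then $2\pi<6\phi_*<3\pi$. By convexity, each of $L_0,L_1,L_2$ takes the value $2\pi$ at exactly one $\tau>0$, with positive slope. Each of $L_5,L_6$ takes the value $4\pi$ once. There are no other roots of (\ref{Lm}) with $\tau>0$.

If $\w<1/3$, then $0<6\phi_*<2\pi$. By convexity, $0<L_m<2\pi$ for $m\le2$ and $\tau>0$. Each of $L_3,L_4$ takes the value $2\pi$ once, and each of $L_5,L_6$ takes both $2\pi$ and $4\pi$ once.

Every root with $\tau>0$ gives $2{6\choose m}$ vortices, whose index follows from (\ref{index}). The resulting numbers of configurations are
\begin{center}
\begin{tabular}{lccccccc}
\hline
 & $n_-=0$ & 1 & 2 & 3 & 4 & 5 & Total\\
\hline
$1/2<\w<1$ & 3 & 12 & 15 & 15 & 12 & 3 & 60\\
$1/3<\w<1/2$ & 3 & 27 & 30 & 15 & 12 & 3 & 90\\
$0<\w<1/3$ & 1 & 15 & 40 & 45 & 24 & 5 & 130\\
\hline
\end{tabular}
\end{center}

The argument of section \ref{sec:anyN} also extends to all frequencies, since it used (\ref{bal}) only for $m=1$ and $m=N-1$. For $m=N-1$ the required inequality follows from $f(\alpha)>|f(\beta)|$. For $m=1$, the convex function $L_1$ starts at $\pi$, so its slope is positive wherever $L_1\ge2\pi$. This is the required inequality $f(\alpha)<(N-1)|f(\beta)|$. We conclude as follows.

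\begin{theorem}
In the Morse lattice, with $2/\w\notin\mathbb{Z}$ and small $\ep$, a six-site contour carries exactly 60, 90 or 130 breathers, according as $\w>1/2$, $1/3<\w<1/2$ or $\w<1/3$. Their stability is given by proposition \ref{prop} and the indices above. The conclusions of theorem \ref{th:anyN} hold at every such frequency.
\end{theorem}

\subsection{General single-well potentials}

Further examples can be built by prescribing the velocity. Let $v_0\not\equiv0$ be a bounded non-negative function on $(0,\pi)$ which is first non-decreasing and then non-increasing. Approximate it in $L^2$ by a smooth odd periodic function $v$, positive on $(0,\pi)$, whose derivative has exactly one zero $w_0$ in $[0,\pi]$, this zero being simple. Put
\[
u(w)=\int_{w_0}^wv(s)\ud s,\qquad V(u(w))=\frac12\,[v(w_0)^2-v(w)^2].
\]
Then $u''=-V'(u)$, so $u$ is a single-well orbit with $\w=1$ and $V''(0)>0$. The potential is smooth up to the turning points, because $u$ and $v^2$ are even about $0$ and $\pi$ and $u''\ne0$ there.

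We may next approximate $V$ in $C^2$ by a polynomial with $V(0)=V'(0)=0$. The value of $\w_J$ at $J=0$ is a non-constant affine function of the quartic coefficient, so a small change of that coefficient makes it nonzero. The analytic function $\w(J)$ is then non-constant, and (\ref{nonres}) holds after an arbitrarily small change of the energy. These steps change $f$ as little as we wish in the uniform norm. Hence {\it every $C^1$-open property of $G_{v_0}$ is shared by the flux $g$ of a single-well orbit of a polynomial potential satisfying (\ref{nonres}).}

\subsubsection{The constant two is optimal.}
For $v_0=\pi-w$ we have $f(0)=\pi^2/3$ and $f(\pi)=-\pi^2/6$. The approximating $v$ can be taken concave on $(0,\pi)$, and the smooth potential $V$ constructed from it is then convex by (\ref{var}). So the upper bound in (\ref{bal}) cannot be lowered for convex potentials.

\subsubsection{The angle $2\pi/3$ is optimal.}
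Fix $0<\phi<2\pi/3$ and $0<\delta<\min(\phi,2\pi/3-\phi)$, and take
\[
v_0={\bf 1}_{(\pi/3,\pi)}+\frac{\Lambda}{\delta}\,{\bf 1}_{I},\qquad I=\left(\frac\pi3,\frac\pi3+\delta\right).
\]
For this and all nearby $\phi$ we have $I\times I\subset R_\phi$, and $R_\phi(a)\cap(\pi/3,\pi)=(\pi/3,a+\phi)$ for $a\in I$. By (\ref{kernel}), $G_{v_0}'(\phi)$ equals $\Lambda/\pi$ plus a term independent of $\Lambda$. It is positive for large $\Lambda$.

On the other hand, $f(\phi)<0$ for a Morse orbit with $r>\cos\phi$. Thus both signs of $f(\phi)$ occur among single-well orbits for every $0<\phi<2\pi/3$, and the range of angles in theorem \ref{th:three} cannot be enlarged.

\subsubsection{Stable non-uniform vortices.}
Take $v_0=1+8\cdot{\bf 1}_I$, where $I$ is the interval of length $\pi/24$ centred at $\pi/6$. For $\phi$ near $\pi/4$ or $5\pi/12$ we have $|R_\phi(a)|=2a$ for $a\in I$. The square $I\times I$ lies inside $R_\phi$ in the first case and outside it in the second. Hence
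\[
2\pi G_{v_0}(\phi)=2\phi(\pi-\phi)+\frac{2\pi^2}{9}+
\left\{\begin{array}{ll}\pi^2/9,&\phi\ {\rm near}\ \pi/4,\\ 0,&\phi\ {\rm near}\ 5\pi/12.\end{array}\right.
\]
This function takes the same value at $\pi/4$ and $5\pi/12$, and its slope is positive at both points. Since $3(\pi/4)+3(5\pi/12)=2\pi$, three bonds of each kind solve (\ref{pers}), with $n_+=5$.

A nondegenerate solution persists under $C^1$-small changes of $g$. So there are single-well polynomial potentials whose six-site contours carry, for $P>0$, at least $2{6\choose3}=40$ linearly stable non-uniform vortices. In theorems \ref{th:sixty} and \ref{th:anyN}, ``balanced'' therefore cannot be replaced by ``single-well''.

\section{Conclusions}

We have classified the breathers on the elementary contours of weakly coupled honeycomb and hexagonal Klein-Gordon lattices. A three-site contour carries six breathers for every single-well potential. A six-site contour carries 60, exactly three of them linearly stable, for convex potentials, for even single-well potentials and for soft quartic potentials in the range (\ref{soft}). For the same potentials, only uniform configurations can be stable on a contour of any length.

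The stability rules of \cite{source} are thereby proved for these classes, and shown to account for all the stable states. The two six-site vortices differ in one respect. The rule for charge two holds for every single-well potential, whereas the rule for charge one depends on the shape of the well. We have also obtained the $O(\ep)$ term (\ref{split}) of the exponents, for which no prediction was available in \cite{source}.

All the results concern linear stability at sufficiently small coupling, and we have not estimated the coupling at which the internal modes meet the phonon band. Such an estimate, and the classification for clusters of several contours with common bonds, are natural next problems.

\end{document}
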